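\documentclass[reqno,12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumitem}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claim}{Claim}
\newcommand{\mr}{\xrightarrow{\mathrm{mr}}}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Sharp and coarse thresholds for the constrained Ramsey property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We write $G\mr(H_1,H_2)$ if the edges of $G$ cannot be coloured without creating a monochromatic $H_1$ or a rainbow $H_2$. For forests $H_2$, the order of the threshold for $G(n,p)\mr(H_1,H_2)$ was found by Collares, Kohayakawa, Moreira and Mota. We prove that this threshold is sharp for every graph $H_1$ containing a cycle and every forest $H_2$ with at least three edges. For a tree $H_2$ with at least three edges, we show that the threshold is sharp for all graphs $H_1$ other than stars if and only if $H_2$ is not a star with one subdivided edge. For the exceptional trees the threshold can be coarse even though no graph of bounded size that appears at the threshold has the property.
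\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $H_1$ and $H_2$ be nonempty graphs, which we always take to have no isolated vertices. An edge colouring of a graph $G$, with any number of colours, is \emph{good} if no copy of $H_1$ is monochromatic and no copy of $H_2$ is rainbow (that is, has all its colours distinct). If $G$ has no good colouring, then $G$ has the \emph{constrained Ramsey property}, written $G\mr(H_1,H_2)$. We study how abruptly the random graph $G(n,p)$ acquires this property when $H_2$ is a forest.

Recall that $\hat p$ is a \emph{threshold} for an increasing property $\cP$ if $\PP[G(n,p)\in\cP]$ tends to $0$ for $p\ll\hat p$ and to $1$ for $p\gg\hat p$. The threshold is \emph{sharp} if $\hat p$ can be chosen so that, for every fixed $\eps>0$, these limits hold already for $p\le(1-\eps)\hat p$ and $p\ge(1+\eps)\hat p$. Otherwise it is \emph{coarse}. We use the standard densities
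\[
m(H)=\max_{J\subset H,\ v(J)\ge1}\frac{e(J)}{v(J)}
\qquad\text{and}\qquad
m_2(H)=\max_{J\subset H,\ v(J)\ge3}\frac{e(J)-1}{v(J)-2},
\]
with $m_2(K_2)=1/2$, and we put
\[
m_*=\max\{1,m_2(H_1)\}.
\]
Thus $m_*>1$ exactly when $H_1$ contains a cycle. As in~\cite{CKMM}, a \emph{constellation} is a disconnected star forest, and a forest is \emph{short} if each component is an edge or a cherry $K_{1,2}$. Our starting point is the following result of Collares, Kohayakawa, Moreira and Mota.

\begin{theorem}[{\cite[Theorem 1.1(i) and Proposition 1.2(i)]{CKMM}}]\label{thm:old}
Let $H_2$ be a forest with $e(H_2)\ge3$. Suppose that $H_1$ is not a star forest, or that $H_1$ is a constellation and $H_2$ is not short. Then $n^{-1/m_*}$ is a threshold for $G(n,p)\mr(H_1,H_2)$.
\end{theorem}

For the other graphs $H_1$, it is shown in~\cite{CKMM} that the threshold is that for containing a fixed forest with the property, and so it is coarse. If $H_2$ is not a forest, the property can hold only when $H_1$ is a star. For that problem see Behague, Hancock, Hyde, Letzter and Morrison~\cite{BHHLM} and Kuperwasser~\cite{Kup}.

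We ask whether the threshold in Theorem~\ref{thm:old} is sharp. The corresponding question for a fixed number of colours, where the threshold was located by R\"odl and Ruci\'nski~\cite{RR}, has been studied at length. Friedgut and Krivelevich~\cite{FK} settled it for trees. With two colours, sharpness was proved for triangles by Friedgut, R\"odl, Ruci\'nski and Tetali~\cite{FRRT}, and for strictly $2$-balanced nearly bipartite graphs by Schacht and Schulenburg~\cite{SS}. Friedgut, Kuperwasser, Samotij and Schacht~\cite{FKSS} treated any number of colours and all strictly $2$-balanced `collapsible' graphs, which include cliques and cycles. For Ramsey multiplicity and for vertex colourings, see~\cite{LLS} and~\cite{HHK}. We know of no earlier general sharpness result in the setting of Theorem~\ref{thm:old}, where the number of colours is unbounded.

Our main theorem needs no balancedness assumption.

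\begin{theorem}\label{thm:main}
Let $H_2$ be a forest with $e(H_2)\ge3$, and suppose that one of the following holds.
\begin{enumerate}[label=\upshape(\roman*)]
\item $H_1$ contains a cycle.
\item $H_1$ is a tree with three pairwise disjoint edges.
\item $H_1$ is a forest other than a star, and no component of $H_2$ is an edge, a cherry or a broom.
\end{enumerate}
Then there is a function $c(n)=\Theta(1)$ such that, for every $\eps>0$,
\[
\lim_{n\to\infty}\PP\big[G(n,p)\mr(H_1,H_2)\big]=
\begin{cases}
0&\text{if }p\le(1-\eps)c(n)n^{-1/m_*},\\
1&\text{if }p\ge(1+\eps)c(n)n^{-1/m_*}.
\end{cases}
\]
\end{theorem}

Here a \emph{broom} is a tree $S_k^+$, with $k\ge2$, obtained from $K_{1,k}$ by subdividing one edge once. In particular, the path with three edges is a broom.

If some graph $F$ with $m(F)\le m_*$ satisfies $F\mr(H_1,H_2)$, then the threshold in Theorem~\ref{thm:old} is coarse. It is natural to guess that it is sharp in all other cases. This is false, and every broom has to be excluded in~(iii).

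\begin{theorem}\label{thm:coarse}
Let $k\ge2$, let $D$ be sufficiently large in terms of $k$, and let $H_1$ be the disjoint union of $K_{1,D}$ and $K_2$. There is $\alpha>0$ such that, for all large $n$,
\[
\alpha\le\PP\big[G(n,c/n)\mr(H_1,S_k^+)\big]\le\tfrac12
\qquad\text{whenever}\qquad
(k-\tfrac74)D\le c\le(k-\tfrac54)D.
\]
In particular, the threshold is coarse. However, if $k\ge3$, then no graph $F$ with $m(F)\le1$ satisfies $F\mr(H_1,S_k^+)$.
\end{theorem}

Coarse thresholds without a unicyclic obstruction are known for some random constraint satisfaction problems; see Hatami and Molloy~\cite{HM}. Together, our two theorems give the following characterisation.

\begin{corollary}
Let $H_2$ be a tree with $e(H_2)\ge3$. The threshold for $G(n,p)\mr(H_1,H_2)$ is sharp for every graph $H_1$ other than a star if and only if $H_2$ is not a broom.
\end{corollary}

For example, the colourings with no rainbow $K_{1,r+1}$ are the \emph{$r$-local} ones, in which each vertex sees at most $r$ colours. Hence the $r$-local Ramsey property has a sharp threshold for every $r\ge2$ and every graph that is not a star. We do not determine $c(n)$, and some pairs of forests remain undecided.

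Section~\ref{sec:random} contains our probabilistic tools. We prove Theorem~\ref{thm:main}(i) in Section~\ref{sec:cycle}, parts~(ii) and~(iii) in Section~\ref{sec:forest}, and Theorem~\ref{thm:coarse} in Section~\ref{sec:coarse}. Section~\ref{sec:open} lists what is left open. Two routine lemmas are proved in Appendix~\ref{sec:app}.

\section{Random graphs}\label{sec:random}

From now on $\cP$ is the class of graphs $G$ with $G\mr(H_1,H_2)$, and
\[
N=n^{2-1/m_*}.
\]
Graph properties are invariant under isomorphism. We use Friedgut's criterion in the following form.

\begin{theorem}[{\cite[Theorem 1.2]{Fr}}]\label{thm:friedgut}
For all $\alpha,\eta,C>0$ there are $b_0,b_1>0$ such that the following holds. Let $\mu(p)$ be the probability that $G(n,p)$ has a given increasing graph property, and suppose that $\alpha<\mu(p)<1-\alpha$ and $p\mu'(p)\le C$. Then there is a graph $B\subset K_n$ with at most $b_1$ edges and $m(B)=e(B)/v(B)$ such that the expected number of copies of $B$ in $G(n,p)$ is at least $b_0$, and $G(n,p)\cup B$ has the property with probability at least $1-\eta$.
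\end{theorem}

\begin{corollary}\label{cor:booster}
Let $H_1$ and $H_2$ be as in Theorem~\ref{thm:old}, and suppose that the threshold for $\cP$ is coarse. Then there are $\alpha,C>0$, a fixed graph $B$ with $m(B)\le m_*$ and no isolated vertices, and, for infinitely many $n$, numbers $p,q\in[C^{-1}n^{-1/m_*},Cn^{-1/m_*}]$ such that
\[
\PP[G(n,p)\cup B\in\cP]\ge1-\alpha/8
\qquad\text{and}\qquad
\PP[G(n,p)\notin\cA]\ge\alpha,
\]
where $\cA$ is the increasing graph property
\[
\cA=\big\{Z\subset K_n:\PP[Z\cup G(n,q)\in\cP]\ge1-\alpha\big\}.
\]
\end{corollary}

\begin{proof}
Let $\mu(p)=\PP[G(n,p)\in\cP]$ and define $p^*$ by $\mu(p^*)=1/2$. Theorem~\ref{thm:old} gives $p^*=\Theta(n^{-1/m_*})$. By coarseness there are $\eps,\alpha\in(0,1/4)$ such that, for infinitely many $n$, we have $2\alpha\le\mu\le1-2\alpha$ on an interval $[p_0,p_0+2q]$ that has $p^*$ as an endpoint, where $q=\eps p^*$. Some $p\in[p_0,p_0+q]$ satisfies $\mu'(p)\le1/q$. Apply Theorem~\ref{thm:friedgut} at $p$ and pass to a subsequence on which $B$ is constant. Since $n^{v(B)}p^{e(B)}\ge b_0$, we have $m(B)\le m_*$. Finally,
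\[
2\alpha\le1-\mu(p+q)\le\PP[G(n,p)\cup G(n,q)\notin\cP]\le\PP[G(n,p)\notin\cA]+\alpha.\qedhere
\]
\end{proof}

The next lemma will give us many large vertex sets inside which \emph{every} copy of $B$ creates the property. This lets us apply Ramsey's theorem before deciding where to put $B$. The use of Harris's inequality resembles the square-root trick from percolation.

\begin{lemma}\label{lem:full}
For all $\alpha>0$ and $k\le K$ there is $\delta>0$ such that the following holds for $p=o(1)$ and large $n$. Let $\cA$ be an increasing graph property. For each $k$-tuple $x$ of distinct vertices let $\cE_x$ be an increasing family of graphs on $[n]$, with $\sigma(\cE_x)=\cE_{\sigma(x)}$ for all permutations $\sigma$ of $[n]$. Call a $K$-set $Q$ \emph{full} for a graph $Z$ if $Z\in\cE_x$ for all $x$ with entries in $Q$.

If $\PP[G(n,p)\in\cE_x\setminus\cA]\ge\alpha$, then, with probability at least $\delta$, the graph $G(n,p)$ is not in $\cA$ and has at least $\delta n^K$ full $K$-sets.
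\end{lemma}

\begin{proof}
Fix a $K$-set $Q$ and let $Z=G(n,p)$. Let $f$ be the indicator of $Z\notin\cA$ and put $u=\EE[f\mid Z-Q]$. By symmetry, all pairs have the same probability $\iota$ of being pivotal for $\cA$. Bessel's inequality, applied to $f$ and the normalised edge indicators, gives $\binom n2p(1-p)\iota^2\le1$. The Efron--Stein inequality, applied to the pairs that meet $Q$, now gives
\[
\EE(f-u)^2\le Kn\,p(1-p)\iota\le2K\sqrt p=o(1).
\]
There are $s\le K^k$ tuples $x$ in $Q$. Permutations of $Q$ fix $Z-Q$, so $w=\PP[Z\in\cE_x\mid Z-Q]$ is the same for all of them. Given $Z-Q$ the other edges are independent, so Harris's inequality yields $\PP[Q\text{ is full}\mid Z-Q]\ge w^s$. Therefore
\begin{align*}
\PP[Z\notin\cA\text{ and }Q\text{ is full}]
&\ge\EE[uw^s]-o(1)\ge(\EE[uw])^s-o(1)\\
&=(\EE[fw])^s-o(1)\ge\alpha^s-o(1).
\end{align*}
In the last step we used $\EE[fw]=\EE[u\one_{\cE_x}]=\EE[f\one_{\cE_x}]+o(1)$. Averaging over $Q$ proves the lemma.
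\end{proof}

We also need a standard robust form of Janson's inequality (see~\cite{JLR}).

\begin{lemma}\label{lem:janson}
Let $F$ be a nonempty graph with $m_2(F)\le m_*$, and let $\delta,C>0$. There is $\gamma>0$ such that the following holds for large $n$. If $\mathcal F$ is a family of at least $\delta n^{v(F)}$ copies of $F$ in $K_n$ and $q\ge C^{-1}n^{-1/m_*}$, then, with probability at least $1-e^{-\gamma N}$, every graph obtained from $G(n,q)$ by deleting at most $2\gamma N$ edges contains a member of $\mathcal F$.
\end{lemma}

\begin{proof}
We have $n^{v(J)}q^{e(J)}=\Omega(N)$ for every $J\subset F$ with an edge. By Janson's inequality, $G(n,q/2)$ contains no member of $\mathcal F$ with probability at most $e^{-3\gamma N}$, for some $\gamma=\gamma(F,\delta,C)>0$. Generate $G(n,q/2)$ by keeping each edge of $G(n,q)$ with probability $1/2$. If the conclusion fails for $G(n,q)$, this destroys all members of $\mathcal F$ with probability at least $4^{-\gamma N}$. So the conclusion fails with probability at most $4^{\gamma N}e^{-3\gamma N}\le e^{-\gamma N}$.
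\end{proof}

Finally, recall from~\cite[Chapter 3]{JLR} that, for a fixed graph $F$,
\begin{equation}\label{eq:small}
\PP[F\subset G(n,p)]=\Omega(1)\qquad\text{if }p=\Omega(n^{-1/m(F)}).
\end{equation}

\section{Sharp threshold at $n^{-1/m_2(H_1)}$}\label{sec:cycle}

In this section $H_1$ contains a cycle, so $m_*=m_2(H_1)>1$ and $N\gg n\log n$. Theorem~\ref{thm:main}(i) follows from the next proposition.

\begin{proposition}\label{prop:sprinkle}
Let $B$ be a nonempty graph with $m(B)\le m_*$ and no isolated vertices. There is $K\ge v(B)$ such that the following holds for all fixed $\delta,C>0$. Let $Z$ be a graph on $[n]$ with $e(Z)\le CN$. Suppose that at least $\delta n^K$ sets $Q$ of size $K$ are full, in the sense that $Z\cup B'\in\cP$ for every copy $B'$ of $B$ with vertices in $Q$. If $C^{-1}\le qn^{1/m_*}\le C$, then $\PP[Z\cup G(n,q)\in\cP]=1-o(1)$, uniformly in $Z$ and $q$.
\end{proposition}

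\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Suppose that the threshold is coarse. Apply Corollary~\ref{cor:booster} and take $K$ from Proposition~\ref{prop:sprinkle}. For a $v(B)$-tuple $x$, let $\cE_x$ consist of the graphs that lie in $\cP$ once $B$ is added on $x$. Then $\PP[G(n,p)\in\cE_x\setminus\cA]\ge\alpha/2$. With high probability $e(G(n,p))\le CN$, so Lemma~\ref{lem:full} provides a graph $Z\notin\cA$ satisfying the hypotheses of Proposition~\ref{prop:sprinkle}. For large $n$ the proposition gives $Z\in\cA$, a contradiction.
\end{proof}

To prove the proposition, we first encode good colourings with boundedly many labels. We then cover the possible labellings of the new edges by $e^{O(N)}$ containers, as in the approach to sharp thresholds of~\cite{FHPS,SS,FKSS}. These are too many for a union bound in Lemma~\ref{lem:janson}. We therefore use regularity to approximate them by only $e^{O(n\log n)}$ sets.

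\subsection{Labels}

Put $r=2v(H_2)$ and $\Omega=\binom{[n]}2\times[r]$. A \emph{labelled graph} is a subset of $\Omega$ obtained by giving one label from $[r]$ to each edge of a graph on $[n]$. A \emph{palette} $\pi$ consists of a linear order $\prec$ on $[n]$ and an injection $\lambda_v\colon[r]\to[rn]$ for each vertex $v$. It assigns the colour $\lambda_u(a)$ to $(uv,a)\in\Omega$, where $u\prec v$. There are $e^{O(n\log n)}$ palettes.

\begin{lemma}\label{lem:palette}
Up to renaming colours, every colouring of a graph on $[n]$ with no rainbow $H_2$ arises from a palette and a labelling of that graph.
\end{lemma}

\begin{proof}
Every induced subgraph has a vertex that sees at most $r$ colours in it. Otherwise we could greedily embed a rainbow copy of a tree on $V(H_2)$ containing $H_2$: among $r+1$ edges of distinct colours at a vertex, at most $v(H_2)$ have a used colour and at most $v(H_2)$ lead to a used vertex. Deleting such vertices one at a time gives an order in which the edges from each vertex $v$ to later vertices have at most $r$ colours. Choose $\lambda_v$ so that its image contains these colours.
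\end{proof}

Call a colouring of $B$ \emph{thin} if it has no monochromatic copy of any $J\subset H_1$ with $m_2(J)=m_*$. Kuperwasser and Samotij~\cite[Theorem 1.6]{KS} proved that, for every finite family of graphs whose least value of $m_2$ is $m_*>1$, there is $c_0>0$ such that $G(n,c_0n^{-1/m_*})$ has, with high probability, a $2$-colouring with no monochromatic member of the family. By~\eqref{eq:small}, it follows that every $B$ with $m(B)\le m_*$ has a thin $2$-colouring.

Given a palette $\pi$ and $L\subset\Omega$, call $S\subset[n]$ \emph{plain} for $(\pi,L)$ if all elements of $L\cap(\binom S2\times[r])$ have the same colour.

\begin{lemma}\label{lem:ramsey}
For every $B$ with $m(B)\le m_*$ there is $K$ such that, for all $\pi$ and $L$, every $K$-set $Q\subset[n]$ contains either a plain set of size $v(H_1)$, or the vertices of a labelled copy of $B$ that lies in $L$ and is thin under $\pi$.
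\end{lemma}

\begin{proof}
By Ramsey's theorem, for large $K$ there is $S\subset Q$ of size $v(B)+v(H_1)$ on whose pairs $uv$ both of the sets
\[
X=\{a:(uv,a)\in L\}\qquad\text{and}\qquad Y=\{a:\lambda_u(a)=\lambda_v(a)\}
\]
are constant. If $a\in X\setminus Y$, label all edges of a copy of $B$ in $S$ by $a$. The colour classes are stars, so this is thin. If $X\subset Y$ and $|X|\ge2$, then two fixed distinct colours are available on every pair of $S$, and we use a thin $2$-colouring of $B$. In the remaining case $S$ is plain.
\end{proof}

\subsection{Containers}

For a family $\cH$ of labelled graphs and $L\subset\Omega$, let $\cH[L]$ be the set of members of $\cH$ contained in $L$. The graphs $J$ and $B$ below have no isolated vertices. The first lemma is a direct application of the container theorem and is proved in Appendix~\ref{sec:app}.

\begin{lemma}\label{lem:containers}
Fix $\eta>0$ and a graph $J$ with $m_2(J)<m_*$. For every family $\cH$ of labelled copies of $J$ there are $e^{o(N)}$ sets $L\subset\Omega$, each with $|\cH[L]|\le\eta n^{v(J)}$, such that every $I\subset\Omega$ with $\cH[I]=\emptyset$ is contained in one of them. The bound $e^{o(N)}$ is uniform in $\cH$.
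\end{lemma}

The second lemma gives only approximate containment, but it needs far fewer sets and has no density assumption.

\begin{lemma}\label{lem:compress}
For every graph $B$ and all $\beta,\rho\in(0,1)$ there are $\eta,M>0$ such that the following holds. For every family $\cH$ of labelled copies of $B$ there is a collection $\cL^*$ of at most $M^n$ sets $L^*\subset\Omega$, each with $|\cH[L^*]|\le\beta n^{v(B)}$, such that every $L\subset\Omega$ with $|\cH[L]|\le\eta n^{v(B)}$ satisfies $|L\setminus L^*|\le\rho n^2$ for some $L^*\in\cL^*$.
\end{lemma}

\begin{proof}
Let $V(B)=[k]$ and $b=e(B)$, and put $\theta=\rho/r$, $\eta=\beta\theta^b/2$ and $\xi=\eta/(4r^b)$. All products below are over the edges $ij$ of $B$ with $i<j$. Represent each member of $\cH$ by one pair $(x,\phi)$, with $x\in[n]^k$ and $\phi\colon E(B)\to[r]$, and let $f_\phi(x)$ be the indicator of the chosen pairs. For $g=(g_a)_{a\in[r]}$ with $g_a\colon[n]^2\to[0,1]$, define
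\[
\Phi(g)=\sum_\phi\EE_{x\in[n]^k}\Big[f_\phi(x)\prod g_{\phi(ij)}(x_i,x_j)\Big].
\]
For $L\subset\Omega$ let $L_a=\{(u,v):(uv,a)\in L\}$ and $\one_L=(\one_{L_a})_a$. Then $\Phi(\one_L)=|\cH[L]|/n^k$.

We first approximate $\cH$, following Frieze and Kannan~\cite{FrKa}. A \emph{test} is a function $\prod\one_{A_{ij}}(x_i,x_j)$ with $A_{ij}\subset[n]^2$. Start with $f'_\phi=f_\phi$. While some test $w$ has $|\EE[f'_\phi w]|>\xi$, subtract $\pm\xi w$ from $f'_\phi$, with the sign of $\EE[f'_\phi w]$. Each step lowers $\EE[(f'_\phi)^2]$ by at least $\xi^2$. So at the end $f_\phi-f'_\phi$ is a combination of at most $\xi^{-2}$ tests, with coefficients $\pm\xi$. By multilinearity,
\begin{equation}\label{eq:weak}
\Big|\EE\Big[f'_\phi(x)\prod w_{ij}(x_i,x_j)\Big]\Big|\le\xi
\qquad\text{for all }w_{ij}\colon[n]^2\to[0,1].
\end{equation}
Let $\cB$ be the partition of $[n]^2$ generated by all the sets $A_{ij}$ used, for all $\phi$. It has bounded size and depends only on $\cH$. Put $\zeta=\xi^2/(b|\cB|)$.

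Now let $L$ satisfy $\Phi(\one_L)\le\eta$. Write $\|f\|_\square=\max_{X,Y\subset[n]}|\EE[f\one_{X\times Y}]|$. By Szemer\'edi's regularity lemma there is a partition $\cV$ of $[n]$ into boundedly many parts such that
\begin{equation}\label{eq:reg}
\sum_{U,U'\in\cV}\|(f-f_\cV)\one_{U\times U'}\|_\square\le\zeta
\end{equation}
for all $f=\one_A$ and $f=\one_{A\cap L_a}$ with $A\in\cB$ and $a\in[r]$. Here $f_\cV$ is obtained by averaging $f$ on each box $U\times U'$. (If~\eqref{eq:reg} fails, refining $\cV$ by the witnessing sets raises $\EE[f_\cV^2]$ by at least $\zeta^2$.) Let $g_a$ be obtained by averaging $\one_{L_a}$ on each \emph{cell} $A\cap(U\times U')$.

On a given box, $\one_A(\one_{L_a}-g_a)$ has mean zero and equals $\one_{A\cap L_a}-\omega\one_A$ for a constant $\omega\in[0,1]$. Hence~\eqref{eq:reg} gives $\|\one_A(\one_{L_a}-g_a)\|_\square\le2\zeta$ for $A\in\cB$. For each of the sets $A_{ij}$ the corresponding bound is $2\zeta|\cB|$. Changing one factor at a time, we see that each test $w$ that we used satisfies
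\[
\Big|\EE\Big[w(x)\Big(\prod\one_{L_{\phi(ij)}}(x_i,x_j)-\prod g_{\phi(ij)}(x_i,x_j)\Big)\Big]\Big|\le2b\zeta|\cB|=2\xi^2.
\]
With~\eqref{eq:weak} this yields $|\Phi(\one_L)-\Phi(g)|\le r^b(2\xi+2\xi)=\eta$, so $\Phi(g)\le2\eta$.

Let $L^*$ consist of the $(uv,a)$ for which $g_a(u,v)\ge\theta$ and $g_a(v,u)\ge\theta$. Then $\Phi(\one_{L^*})\le\theta^{-b}\Phi(g)\le\beta$, and
\[
|L\setminus L^*|\le\sum_a|L_a\cap\{g_a<\theta\}|\le r\theta n^2=\rho n^2.
\]
Finally, $L^*$ is determined by $\cV$ and, for each $a$, a set of cells. So there are at most $M^n$ possibilities for $L^*$, for some $M=M(B,r,\beta,\rho)$.
\end{proof}

\subsection{Adding random edges}

\begin{proof}[Proof of Proposition~\ref{prop:sprinkle}]
Take $K$ from Lemma~\ref{lem:ramsey}, and let $\gamma$ be given by Lemma~\ref{lem:janson} for $H_1$, $\delta/2$ and $C$. Put $C'=C\log r+1$ and choose $\rho\in(0,1)$ with $(eC\rho/\gamma)^\gamma\le e^{-2C'}$. Let $\eta$ and $M$ be given by Lemma~\ref{lem:compress} for $\beta=\delta/2$ and $\rho$.

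For a palette $\pi$, let $\cH_\pi$ be the family of labelled copies of $B$ that are thin under $\pi$ and whose underlying graph $B'$ satisfies $Z\cup B'\in\cP$. Let $\cL^*_\pi$ be the collection that Lemma~\ref{lem:compress} provides for $\cH_\pi$.

Fix $\pi$ and a labelling $\sigma$ of $Z$ that is good under $\pi$. Call a labelled graph $I$ \emph{forbidden} if it is edge-disjoint from $Z$ and $\sigma\cup I$ is not good under $\pi$. Let $\mathcal J$ be the set of nonempty subgraphs $J$ of $H_1$ or $H_2$ with $m_2(J)<m_*$ and no isolated vertices. For each $J\in\mathcal J$, apply Lemma~\ref{lem:containers}, with a small constant $\eta'$, to the forbidden labelled copies of $J$. Intersecting one container for each $J$ in all possible ways, we get a collection $\cL(\pi,\sigma)$ of $e^{o(N)}$ sets. Every labelled graph $I$ edge-disjoint from $Z$ for which $\sigma\cup I$ is good lies in one of these sets.

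We claim that
\begin{equation}\label{eq:few}
|\cH_\pi[L]|\le\eta n^{v(B)}\qquad\text{for all }L\in\cL(\pi,\sigma).
\end{equation}
Only $O(Nn^{v(B)-2})=o(n^{v(B)})$ labelled copies of $B$ share an edge with $Z$. If $I$ is any other member of $\cH_\pi[L]$, then $\sigma\cup I$ contains a monochromatic $H_1$ or a rainbow $H_2$. The part of this copy that lies in $I$ is nonempty and forbidden. It is a copy of a member of $\mathcal J$, because $I$ is thin and $H_2$ is a forest. But $L$ contains at most $\eta'n^{v(J)}$ forbidden copies of each $J\in\mathcal J$, and each of them lies in $O(n^{v(B)-v(J)})$ labelled copies of $B$. This proves~\eqref{eq:few} if $\eta'$ is small enough.

Thus, for every triple $(\pi,\sigma,L)$ with $L\in\cL(\pi,\sigma)$, we may fix $L^*\in\cL^*_\pi$ with $|L\setminus L^*|\le\rho n^2$. Let $R=G(n,q)$. With high probability the following three statements hold.
\begin{enumerate}[label=\upshape(\alph*)]
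\item $R$ shares at most $\gamma N$ edges with $Z$.
\item For every triple $(\pi,\sigma,L)$, at most $\gamma N$ edges of $R$ underlie elements of $L\setminus L^*$.
\item For every $\pi$ and $L^*\in\cL^*_\pi$, deleting at most $2\gamma N$ edges from $R$ always leaves a copy of $H_1$ whose vertex set is plain for $(\pi,L^*)$.
\end{enumerate}
Statement (a) follows from Markov's inequality. For (b), there are at most $r^{CN}e^{o(N)}\le e^{C'N}$ triples, and each fails with probability at most
\[
\Big(\frac{e\rho n^2q}{\gamma N}\Big)^{\gamma N}\le e^{-2C'N}.
\]
For (c), at most $\delta n^K/2$ sets of size $K$ contain the vertices of a member of $\cH_\pi[L^*]$. Hence at least $\delta n^K/2$ full sets contain no thin labelled copy of $B$ from $L^*$. By Lemma~\ref{lem:ramsey}, each of them contains a plain set of size $v(H_1)$, so there are at least $\delta n^{v(H_1)}/2$ such plain sets. Now (c) follows from Lemma~\ref{lem:janson} and a union bound over the $e^{O(n\log n)}=e^{o(N)}$ pairs $(\pi,L^*)$.

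Suppose that (a)--(c) hold and that $Z\cup R$ has a good colouring. By Lemma~\ref{lem:palette}, it is given by a palette $\pi$, a labelling $\sigma$ of $Z$ and a labelling $I$ of $R\setminus Z$. Choose $L\in\cL(\pi,\sigma)$ containing $I$. By (a) and (b), all but $2\gamma N$ edges of $R$ lie, with their labels, in $L^*$. By (c), these edges contain a copy of $H_1$ on a plain set. This copy is monochromatic, a contradiction.
\end{proof}

\section{Sharp threshold at $n^{-1}$}\label{sec:forest}

In this section we fix one of the hypotheses (ii) and (iii) of Theorem~\ref{thm:main}, so $m_*=1$ and $N=n$. The union bounds of Section~\ref{sec:cycle} are no longer available. On the other hand, each component of $B$ now has at most one cycle, and we can recolour a bounded neighbourhood of $B$. Passing to the neighbourhood of $B$ is an idea from~\cite{AF,FK}. We shall show that a good colouring of a large tree always supplies suitable boundary conditions for this recolouring.

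\subsection{From trees to cycles}

Let $T(d,h)$ be the complete $d$-ary tree of height $h$. The \emph{level} of an edge is the depth of its lower end. For edges $e$ and $f$, let $e\wedge f$ be the depth of the last common ancestor of their lower ends, where a vertex counts as its own ancestor. A colouring of $T(d,h)$ is \emph{canonical} if there are an equivalence relation $\sim$ on the levels and integers $0\le s_i\le i$, constant on each class, such that edges $e$ and $f$ on levels $i$ and $j$ have the same colour if and only if
\[
i\sim j\qquad\text{and}\qquad e\wedge f\ge s_i.
\]
We call $s_i$ the \emph{scope} of level $i$. A level of scope $0$ has a single colour, and we call such a colour \emph{global}. The following variant of the Erd\H os--Rado theorem~\cite{ER} is proved in Appendix~\ref{sec:app}.

\begin{lemma}\label{lem:canonical}
For all $d\ge3$ and $\ell$ there is $M$ such that every colouring of $T(M,\ell)$ is canonical on some copy of $T(d,\ell)$ with the same root.
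\end{lemma}

Fix cycle lengths $k_1,\dots,k_g\ge3$. To form $Y(d,h)$, take $g$ disjoint copies of $T(d,h)$ and, in the $i$th copy, add an \emph{extra edge} from a vertex of depth $k_i-1$ to the root. Direct the tree edges away from the roots and the extra edges towards the roots, so that every vertex has in-degree one. Let $Y$ be such a graph or a complete tree, and let $x$ be a tuple of distinct vertices of a graph $Z$. We obtain $Z\oplus_xY$ from the disjoint union of $Z$ and $Y$ by identifying the leaves of $Y$, in a fixed order, with the entries of $x$.

\begin{lemma}\label{lem:transfer}
For all sufficiently large $h$ and all $d\ge2$ there is a complete tree $F$, with at least as many leaves as $Y(d,h+1)$, such that the following holds for all $Z$ and $y$. If $Z\oplus_yF$ has a good colouring, then so does $Z\oplus_xY(d,h')$ for some $h'\in\{h,h+1\}$ and some tuple $x$ of distinct entries of $y$.
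\end{lemma}

\begin{proof}
Let $t=v(H_1)+v(H_2)$ and $\ell=3t^2$, and suppose that $h\ge\ell+\max_ik_i+3$. Put $d'=gd^{h+1}+3t$ and let $F=T(M,\ell)$, with $M$ given by Lemma~\ref{lem:canonical} for $d'$ and $\ell$. A good colouring of $Z\oplus_yF$ is canonical on a copy $T$ of $T(d',\ell)$. Let $T^-$ be $T$ without its root and let $G_0=Z\cup T^-$. A colour is \emph{new} if it has not been used so far.

Call a coloured tree \emph{old} if it is a subgraph of $G_0$, with the same colours. A rainbow tree $P$ is \emph{replaceable} if $T^-$ contains a rainbow copy of $P$ all of whose global colours occur in $P$. A monochromatic tree is \emph{replaceable} if its colour is global and $T^-$ contains a copy of it in that colour.

\begin{claim}
No monochromatic $H_1$ and no rainbow $H_2$ has only old and replaceable components.
\end{claim}

Indeed, automorphisms of $T$ move a subtree of $T^-$ into any of the $d'$ components of $T^-$. They preserve global colours and equality of colours. Each vertex and each non-global colour occurs in at most one component of $T^-$. As $d'>2t$, we can replace the components that are not old one at a time, each time avoiding the vertices and non-global colours currently in use. This produces a monochromatic $H_1$ or a rainbow $H_2$ in $G_0$, which proves the claim.

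Let $Y=Y(d,h')$, where $h'=h$ except in Case~1. To \emph{cut at depth $j\ge1$} means the following. The lowest $\ell-j$ levels of $Y$, called the \emph{bottom}, form at most $d'$ disjoint copies of $T(d,\ell-j)$. We identify these with disjoint subtrees of $T$ rooted at depth $j$, which determines $x$. We keep the colours of $Z$ and of the bottom, and number depths and levels in $Y$ to agree with $T$, allowing negative values. It remains to colour the other edges of $Y$, called the \emph{top}. A tree with no top edge is old, so by the claim we need only examine trees that have a top edge and fewer than $t$ vertices. In each case below we assume that the earlier cases do not apply.

\smallskip
\emph{Case 1: $i\sim i+1$ and $s_i=i$ for some $2\le i<\ell$.}
Here each vertex of depth $i$ sees only one colour. Cut at depth $i-1$. Let $A$ be the set of vertices of $Y$ at depths $i,i-2,i-4,\dots$, and choose $h'$ so that the roots belong to $A$. Give each vertex of $A$ above depth $i$ its own new colour, and use it on all tree edges at that vertex. An extra edge $wz$, where $z$ is a root, gets the colour of $z$. Under (ii), if $w\in A$, we also let $w$ and $z$ share one new colour. Each new colour class is a star or, under (ii), is covered by two vertices. So it does not contain $H_1$.

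Let $P$ be a rainbow tree with a top edge. A vertex that sees only one colour can only be a leaf of $P$. Thus $P$ does not go below depth $i$, and all its edges meet $A$. If all vertices of $A$ in $P$ are leaves, then $P$ is a star, and it is replaceable by a star on level $i$. Otherwise we are under (iii), and $P$ contains a path $zwv$, where $wz$ is an extra edge and $w\in A$. Then $w$ has degree two in $P$ and the other vertices of $A$ in $P$ are leaves. Hence $P$ is a cherry or a broom, and is not a component of $H_2$.

\smallskip
\emph{Case 2: $H_1$ is a star forest.}
For $i\ge2$ we have $s_i\ge i-1$, since otherwise level $i$ contains a monochromatic $H_1$. If $2\le i<i'$ and $i\sim i'$, then $i'-1\le s_{i'}=s_i\le i$, which is Case~1. So distinct levels of $T^-$ share no colour, and none of their colours is global. Cut at depth $t+1$ and colour the top with new colours, so that two edges have the same colour exactly when they have the same tail. The new colour classes are stars, and so do not contain $H_1$.

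A rainbow tree with a top edge and fewer than $t$ vertices does not reach $Z$. As in-degrees in $Y$ equal one, it consists of a directed path in the top, possibly followed by a subtree of the bottom hanging from the last vertex of the path. Replace the path by the descending path of the same length in $T^-$ that ends at this vertex (or at any vertex of depth $t+1$, if there is no such subtree). This shows that the tree is replaceable.

\smallskip
In the remaining cases no star forest contains $H_1$. After cutting at depth $j$, we shall use the \emph{$(a,b)$-colouring} of the top, in which levels $j,j-1,j-2,\dots$ get the colours $b,a,b,\dots$, completed as follows. Under (ii), each extra edge gets the colour of the tree edges at its root. Under (iii), we recolour the tree edges at the roots with one new colour, and each extra edge gets the colour of the other edges leaving its tail. Note that under (iii) every colour forms a star forest in the top.

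\smallskip
\emph{Case 3: we are under (iii), and $i\sim i+1$ for some $2\le i<\ell$.}
Then $s_i<i$. Cut at depth $i-1$ and use the $(a,b)$-colouring with two new colours $a$ and $b$. The new colour classes do not contain $H_1$. A rainbow tree with a top edge does not go below depth $i$, and at each vertex above depth $i$ all outgoing edges have the same colour. So the tree is a directed path. It has at most three edges, since the top has three colours and its lowest three levels are coloured $b,a,b$. It is therefore not a component of $H_2$.

\smallskip
\emph{Case 4: none of the above.}
If $2\le i<\ell$ and $i\sim i+1$, then now $s_i<i$ and $H_1$ is connected. We first modify the colouring of $G_0$. By the pigeonhole principle there is $0\le j_0\le t(t+1)$ such that none of the last $t$ levels has its scope in $\{j_0+1,\dots,j_0+t+1\}$. For each $\sim$-class with scope in this set, recolour all its levels with one new colour, different for different classes. The colouring of $T$ remains canonical, and these scopes become $0$.

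The colouring of $G_0$ remains good. Indeed, a rainbow tree with a recoloured edge and fewer than $t$ vertices lies in $T^-$. It was rainbow before, and the previous global colours were not changed, so it is replaceable with respect to the previous colouring. Next, a component of a new colour class is either a star or consists of the edges on a run of equivalent levels $i,i+1,\dots$ below one vertex of depth $i-1$. In the latter case $H_1$ is connected and, as $s_i<i$, the component was already monochromatic. So no new colour class contains $H_1$.

Replace $T$ by its subtree below a vertex of depth $j_0$, and redefine $\ell$, $T^-$, $G_0$, depths and scopes accordingly. The claim still holds, and levels $2,\dots,t+1$ now have scope $0$. They do not all have the same colour, because $T(d',t)$ contains $H_1$. So for some $2\le i\le t$, levels $i$ and $i+1$ have distinct global colours $a$ and $b$. Cut at depth $i-1$ and use the $(a,b)$-colouring.

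Levels $i-1$ and $i$ have different colours, so a monochromatic tree with a top edge lies in the top. Under (ii) it is contained in a star or in two stars joined by an extra edge, which meets the centre of one of them. It is thus covered by two vertices and is not $H_1$. Under (iii) it is a star. Stars of colour $a$ or $b$ are replaceable, and the new colour class at the roots is a star forest.

A rainbow tree with a top edge and a bottom edge uses level $i-1$, and so cannot use level $i+1$, which has the same colour. Hence a rainbow tree with a top edge does not go below depth $i$. Under (ii) it has only the colours $a$ and $b$, so it is replaceable using levels $i$ and $i+1$. Under (iii) it is a path with at most three edges, as in Case~3, and is not a component of $H_2$.
\end{proof}

\subsection{Adding random edges}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii) and (iii)]
Theorem~\ref{thm:old} applies with $m_*=1$. Suppose that the threshold is coarse and apply Corollary~\ref{cor:booster}. Enlarging $B$ if necessary, assume that each of its components has exactly one cycle, and let $k_1,\dots,k_g$ be the cycle lengths. Obtain a rooted forest $B^-$ by deleting one edge of each cycle and taking one end of that edge as a root. Fix $h>v(B)$ large enough for Lemma~\ref{lem:transfer}, and let $Z=G(n,p)$. We first show that, for a large constant $d$ and each $h'\in\{h,h+1\}$,
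\begin{equation}\label{eq:gadget}
\PP[Z\oplus_xY(d,h')\in\cP]\ge1-\alpha/4.
\end{equation}
By symmetry this probability does not depend on $x$.

Let $W$ be the set of vertices at distance less than $h'$ from the roots in $Z\cup B^-$, and let $\Gamma$ be formed by the edges of $Z\cup B^-$ that meet $W$. Since $p=O(1/n)$, the balls of radius $h'$ in $Z$ around the vertices of $B$ have bounded expected size, and with high probability they are disjoint trees. So, for large $d$, with probability at least $1-\alpha/8$ the graph $\Gamma$ is a forest with at most $d$ vertices and one root in each component. In that event $\Gamma\cup B$ embeds in $Y(d,h')$, and exactly its vertices outside $W$ go to leaves. Given $\Gamma$, the graph $Z-W$ is distributed as $G(n-|W|,p)$. Extend it to a graph $Z'$ distributed as $G(n,p)$. Then $Z\cup B$ is isomorphic to a subgraph of $Z'\oplus_xY(d,h')$, where $x$ depends only on $\Gamma$. As $\PP[Z\cup B\in\cP]\ge1-\alpha/8$, this proves~\eqref{eq:gadget}.

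Let $\cE_x$ be the event that both $Z\oplus_xY(d,h+1)$ and $Z\oplus_{x'}Y(d,h)$ lie in $\cP$, where $x'$ is the initial segment of $x$ of the appropriate length. By~\eqref{eq:gadget}, $\PP[Z\in\cE_x\setminus\cA]\ge\alpha/2$. Take $F$ from Lemma~\ref{lem:transfer} and let $K$ be its number of leaves. With high probability $Z$ has $\Omega(n)$ isolated vertices. By Lemma~\ref{lem:full}, we may therefore fix $Z\notin\cA$ with $\Omega(n)$ isolated vertices and $\Omega(n^K)$ full $K$-sets.

There are $\Omega(n^{v(F)})$ copies $F'$ of $F$ in $K_n$ whose leaves form a full set and whose other vertices are isolated in $Z$. For each of them, $Z\cup F'$ is isomorphic, up to isolated vertices, to $Z\oplus_yF$ for an ordering $y$ of a full set. Lemma~\ref{lem:transfer} shows that $Z\cup F'\in\cP$. By Lemma~\ref{lem:janson}, $G(n,q)$ contains such a copy with high probability. Hence $Z\in\cA$ for large $n$, a contradiction.
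\end{proof}

\section{Coarse threshold at $n^{-1}$}\label{sec:coarse}

Here $H_1$ is the disjoint union of $K_{1,D}$ and $K_2$, and $H_2=S_k^+$, with $D$ large in terms of $k$. The first proposition shows that a single triangle with large degrees around it can rule out all good colourings of a graph of moderate minimum degree. The second gives a good colouring when vertices of large degree are rare near every cycle.

\begin{proposition}\label{prop:arrow}
Let $G$ have minimum degree at least $(k-2)(D+1)+3$. Suppose that $G$ contains a triangle such that its vertices and all their neighbours have degree at least $\Lambda=(k+1)(D+1)+1$. Then $G\mr(H_1,H_2)$.
\end{proposition}

\begin{proof}
Suppose that $G$ has a good colouring. The absence of a rainbow $S_k^+$ means the following.
\begin{itemize}
\item[$(*)$] If $uwv$ is a rainbow path, then the edges from $v$ to vertices other than $u$ and $w$ have at most $k-2$ colours that do not occur on the path.
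\end{itemize}
Call $v$ a \emph{centre} if at least $D+2$ edges at $v$ have the same colour. That colour class is then a star centred at $v$, since any edge of it that avoids $v$ would give a monochromatic $H_1$. Direct all such stars away from their centres.

We first find a directed path with two edges. If $w$ sees at least two colours, then each neighbour $v$ of $w$ ends a rainbow path $uwv$, and so sees at most $k+1$ colours by~$(*)$. If $v$ has degree at least $\Lambda$, it is therefore a centre. Two adjacent vertices of degree at least $\Lambda$ cannot both see only one colour, so two vertices $w$ and $w'$ of the triangle each see at least two. It follows that $w$ and all its neighbours are centres, which gives the desired path.

Let $X\ne\emptyset$ be the set of last vertices of directed paths $u\to w\to v$. The two colours of such a path are distinct, and they can occur at $v$ only on $vw$ and $vu$. By~$(*)$, the other edges at $v$, of which there are more than $(k-2)(D+1)$, have at most $k-2$ colours. So $v$ is a centre. Moreover, $v$ has in-degree at most $k$, since its incoming edges have distinct colours. Thus each vertex of $X$ has at least $D+2$ out-neighbours, all in $X$, and at most $k$ in-neighbours. This is impossible for $D\ge k$.
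\end{proof}

Put $\Delta=(k-1)(D-1)$, and call a vertex \emph{heavy} if its degree in $G$ is at least $\Delta$.

\begin{proposition}\label{prop:colour}
Suppose that, in every connected subgraph of $G$ containing a cycle, fewer than a fifth of the vertices are heavy. Then $G$ has a good colouring.
\end{proposition}

\begin{proof}
We use a merging process of the kind familiar from bootstrap percolation~\cite{AL}. Start with each heavy vertex as a cluster. While two clusters are at distance at most five, merge a closest pair, together with a shortest path between them. Each cluster is connected, and a cluster with $j$ heavy vertices has at most $5j-4$ vertices. Let $W$ be the union of the final clusters. By the hypothesis and the stopping rule, $G[W]$ is a forest, and
\begin{itemize}
\item[$(**)$] no path or cycle leaves $W$ and returns to it after visiting between one and four vertices outside $W$.
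\end{itemize}

Let $(A_0,A_1)$ be a bipartition of $G[W]$, and put $A=A_0\cup N_G(A_1)$ and $U=V(G)\setminus(A\cup A_1)$. By~$(**)$, the set $A$ is independent. Give each vertex of $A$ its own colour and use it on all edges at that vertex. The remaining edges lie in $G[U]$, which has maximum degree less than $\Delta$. By Vizing's theorem they split into $\Delta$ matchings, so we can colour them with $k-1$ further colours, each of maximum degree at most $D-1$. No colour class contains $H_1$.

Suppose that there is a rainbow $S_k^+$. Its two internal vertices are adjacent and are not in $A$, so both lie in $U$. At least two of its $k+1$ edges then go to $A$. This gives a path between two vertices of $A$ with one or two internal vertices, all in $U$. Extending each end that is outside $W$ by an edge to $A_1$ contradicts~$(**)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coarse}]
By monotonicity it is enough to consider the two ends of the interval.

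Let $c=(k-7/4)D$. We may assume that $G(n,c/n)$ contains $G_1\cup G_2$, where $G_1=G(n,(c-1)/n)$ and $G_2=G(n,1/n)$ are independent. By~\cite{PSW}, there are constants $c_j=(1+o(1))j$, as $j\to\infty$, such that for $j\ge3$ and $c'>c_j$ the graph $G(n,c'/n)$ has, with high probability, a subgraph on $\Omega(n)$ vertices with minimum degree at least $j$. So for large $D$, with high probability, $G_1$ has a subgraph $G_1'$ on $\Omega(n)$ vertices with minimum degree at least $(k-2)(D+1)+6$. Let $F$ be a triangle with a copy of $T(\Lambda,2)$ rooted at each vertex. By~\eqref{eq:small}, $G_2$ contains a copy of $F$ inside $V(G_1')$ with probability $\Omega(1)$. Delete the three vertices of its triangle from $G_1'$, and then add the copy of $F$. The resulting graph satisfies the hypotheses of Proposition~\ref{prop:arrow}. This proves the lower bound.

Now let $c=(k-5/4)D$. If the hypothesis of Proposition~\ref{prop:colour} fails, then for some $s\ge3$ there is a connected unicyclic subgraph on $s$ vertices containing a set $S$ of $j=\lceil s/5\rceil$ heavy vertices. The expected number of connected unicyclic subgraphs on $s$ vertices is at most $\binom nss^s(c/n)^s\le(ec)^s$, and there are at most $2^s$ choices of $S$ in each. The other edges must contribute at least $j\Delta-2s\ge j(k-9/8)D$ to the degree sum of $S$. Their contribution is a sum of independent variables in $[0,2]$ with mean at most $j(k-5/4)D$. By Chernoff's inequality this has probability at most $e^{-\kappa jD}$, for some $\kappa=\kappa(k)>0$. So the hypothesis fails with probability at most
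\[
\sum_{s\ge3}\big(2ekD\,e^{-\kappa D/5}\big)^s\le\tfrac12
\]
for large $D$. This proves the upper bound.

Finally, a graph with maximum density at most $1$ has an orientation with all in-degrees at most one. Colour each edge by its tail. The colour classes are stars and each vertex sees at most two colours, so this colouring is good if $k\ge3$.
\end{proof}

\section{Open problems}\label{sec:open}

Among the pairs in Theorem~\ref{thm:old}, those not covered by Theorem~\ref{thm:main} have the following form: $H_1$ is a disconnected forest or a tree with no three disjoint edges, and some component of $H_2$ is an edge, a cherry or a broom. Theorem~\ref{thm:coarse} shows that, for these pairs, sharpness cannot be decided by looking for small graphs with the property. We do not know whether the same phenomenon occurs when $H_1$ and $H_2$ are both trees.

Like other arguments based on Friedgut's criterion, ours does not show that the function $c(n)$ in Theorem~\ref{thm:main} converges. It would be interesting to decide this.

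\appendix

\section{Proofs of Lemmas~\ref{lem:containers} and~\ref{lem:canonical}}\label{sec:app}

We use the following standard consequence of~\cite[Theorem 2.2]{BMS} (see also~\cite{ST}). For all $k$ and $c,\eps>0$ there is $C$ with this property. Let $\cH$ be a nonempty $k$-uniform hypergraph on $v$ vertices and let $0<\tau<1/C$. Suppose that, for $1\le i\le k$, every $i$ vertices lie in at most $c\tau^{i-1}e(\cH)/v$ edges. Then there are at most $\sum_{j\le C\tau v}\binom vj$ sets, each spanning at most $\eps e(\cH)$ edges, such that every independent set is contained in one of them.

\begin{proof}[Proof of Lemma~\ref{lem:containers}]
If $e(J)=1$ or $|\cH|\le\eta n^{v(J)}$, a single set suffices. Otherwise view $\cH$ as an $e(J)$-uniform hypergraph on $\Omega$. Put $m'=\max\{1,m_2(J)\}<m_*$ and $\tau=n^{-1/m'}$. Any $i$ edges of $J$ span at least $2+(i-1)/m'$ vertices. So any $i$ elements of $\Omega$ lie in
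\[
O\big(n^{v(J)-2-(i-1)/m'}\big)=O\big(\tau^{i-1}|\cH|/|\Omega|\big)
\]
members of $\cH$, with constants depending only on $J$, $r$ and $\eta$. The container theorem with $\eps=\eta r^{-e(J)}$ gives $\exp(O(n^{2-1/m'}\log n))=e^{o(N)}$ sets, as required.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:canonical}]
Identify the vertices of $T(M,\ell)$ with the sequences over $[M]$ of length at most $\ell$, and each edge with its lower end. By repeated use of Ramsey's theorem there is a large set $X\subset[M]$ such that, for two sequences over $X$, whether their colours agree depends only on their lengths and the relative order of their entries. Label the non-root vertices of $T(d,\ell)$, in depth-first order, with increasing elements of $X$. Map each vertex to the sequence of labels on the path from the root to it. In the resulting copy of $T(d,\ell)$, whether $e$ and $f$ have the same colour depends only on their levels, on $e\wedge f$, and on which of them comes first.

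Write $i\sim j$ if the edges on levels $i$ and $j$ of a root-to-leaf path have the same colour. Let $s_i$ be the least $s\in\{0,\dots,i\}$ such that any two edges $e,f$ on level $i$ with $e\wedge f\ge s$ have the same colour. These definitions give $s_i=s_j$ when $i\sim j$. They also show that edges $e,f$ on levels $i\sim j$ with $e\wedge f\ge s_i$ have the same colour.

Conversely, let $e$ and $f$, on levels $i$ and $j$, have the same colour, with $e$ first, and put $s=e\wedge f$. If they lie on a common root-to-leaf path, then $i\sim j$ and $s=i\ge s_i$. Otherwise consider any vertex of depth $s$. Every level-$i$ edge in its first $d-1$ branches has the colour of every level-$j$ edge in its last branch. As $d\ge3$, some two level-$i$ edges in different branches have the same colour, and hence any two do. So $s_i\le s$. Comparing levels $i$ and $j$ in the last branch gives $i\sim j$.
\end{proof}

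\end{document}
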